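\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\mX}{{\mathcal X}}
\newcommand{\mK}{{\mathcal K}}
\newcommand{\mR}{{\mathcal R}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Hom}{\operatorname{Hom}}
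\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\def\corr#1{\left\langle #1\right\rangle}
\def\ccorr#1{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Quantum $D$-modules and degenerations]
{Quantum $D$-modules, Degenerations and Algebraic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Calabi--Yau manifold has a projective degeneration whose
total space is smooth with trivial canonical class and whose central
fiber has smooth components. We show that its genus zero Gromov--Witten
potential, with monodromy invariant insertions, satisfies algebraic
differential equations if the potentials of the components do.
There is no condition on the dimension, on the multiplicities or on the
way the components meet, and no mirror is used.
In dimension at most four it is enough that the components be rational.
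The proof realizes the components as the fixed loci of a $\C^*$-action
on a resolution of $uv=f$, where the shift operator becomes a difference
equation with rational coefficients.
We also show that the existence of such equations is preserved by
projective bundles, blow-ups and blow-downs, and passes to the ambient
part of the zero locus of any globally generated vector bundle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quantum $D$-module (QDM for short) of a smooth projective variety
collects the genus zero Gromov--Witten invariants into a flat connection
\[
\partial_i+\frac1\hbar\,\phi_i* .
\]
For a complete intersection in a toric variety, this connection is
obtained from a hypergeometric system. When the first Chern class is
nef, the passage is Givental's mirror transformation
\cite{givental-toric}. Otherwise it is the generalized mirror
transformation of Coates--Givental \cite{coates-givental} and Iritani
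\cite{iritani-genmir}.

These results have a consequence that can be stated without mentioning a
mirror. Eliminating the mirror map from the Picard--Fuchs equation of
the quintic threefold, one finds a polynomial differential equation for
the Yukawa coupling (Klemm--Lian--Roan--Yau \cite{klry}; see also
\cite{zudilin,amsy}). The axioms of Gromov--Witten theory do not explain
this, since for a Calabi--Yau threefold the WDVV equation puts no
condition on the invariants. We call a variety
\emph{differentially algebraic} if the structure constants of its
quantum product and all their derivatives generate a field of finite
transcendence degree. One would like to know why a variety should have
this property when it comes with no toric ambient space and no B-model.

In this paper we derive the property from a degeneration. Let $X$ be a
smooth fiber of a projective family over a curve. Assume that the total
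space is smooth, that its canonical class is numerically trivial on the
fibers, and that the components $X_j$ of one fiber are smooth.
Our main result (Theorem \ref{thm:main}) says that
\emph{if every $X_j$ is differentially algebraic, then so is $X$, along
the monodromy invariant classes}. The special fiber need not be reduced
or have normal crossings, and its dual complex is arbitrary.

To apply this we need a supply of differentially algebraic varieties.
We show that the property is unchanged under taking a projective bundle
or blowing up a differentially algebraic center
(Theorem \ref{thm:closure}). It is therefore a birational invariant in
dimension at most four, and the main theorem applies to every such
degeneration of threefolds or fourfolds with rational components.
This includes the threefolds obtained from normal crossing unions of
rational varieties by the smoothing theorem of Kawamata and Namikawa
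\cite{kawamata-namikawa}, which provides no equations for them.
We also show that the property passes to the ambient part of the zero
locus of a globally generated bundle (Theorem \ref{thm:zerolocus}).
Here the ambient variety need not be toric, the bundle need not split,
and the first Chern class is unrestricted.

The idea of the proof is as follows. Let $f$ be a local co-ordinate on
the base curve. The hypersurface $uv=f$ over the total space has a
crepant resolution $W$. The $\C^*$-action of weights $(1,-1)$ on $(u,v)$
lifts to $W$, and its fixed locus is the \emph{disjoint} union of the
$X_j$. The equivariant QDM of $W$ contains the genus zero invariants of
$X$. By localization, it differs from the sum of the QDMs of the $X_j$
by a change of variables and a gauge transformation $R$, as in a
generalized mirror transformation. The series $R$ has infinitely many
coefficients in $\hbar$, and the problem is to control them.
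We combine the shift operator of $W$ with the grading. Because $W$ is
Calabi--Yau, the result is a difference operator for the substitution
\[
\hbar\longmapsto \hbar':=\frac{\hbar}{1-\hbar}
\]
whose matrix is a rational function of $\hbar$. It follows that finitely
many coefficients of $R$ determine the others.

We use shift operators in the form given by Iritani
\cite{iritani-shift}, after Okounkov--Pandharipande \cite{op} and
Braverman--Maulik--Okounkov \cite{bmo}. We also use the decomposition
theorems of Iritani--Koto \cite{iritani-koto} and Iritani
\cite{iritani-blowup}. The idea of extracting birational invariants from
these theorems is due to Katzarkov--Kontsevich--Pantev--Yu \cite{kkpy}.
The hypersurface $uv=f$ is familiar from local mirror symmetry
\cite{aak}. Localization on the total space of an auxiliary family was
used by Fan--Lee \cite{fan-lee-lefschetz} and Gu\'er\'e \cite{guere}.
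Degenerations are usually studied by the degeneration formula
\cite{li,ranganathan}, which computes the invariants one degree at a
time. For toric complete intersections degenerating into two components,
Doran--Kostiuk--You \cite{dky} found a gluing formula for the periods.
For maximal degenerations, Gross and Siebert \cite{gross-siebert}
construct a mirror family. Our argument involves no relative or
logarithmic invariants and treats all dual complexes in the same way.

The results have definite limits. The equations we obtain are
non-linear, and we do not prove that they come from a linear
Picard--Fuchs system. The hypothesis on the total space is a restriction,
since minimal models of degenerations can be singular. We obtain nothing
about rigid Calabi--Yau manifolds or about higher genus.

Section \ref{sec:QDM} recalls QDMs and defines differential
algebraicity. Section \ref{sec:gauge} contains two algebraic lemmas on
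gauge transformations. Section \ref{sec:closure} treats projective
bundles, blow-ups and zero loci. In Section \ref{sec:model} we construct
$W$ and study its equivariant QDM. The main theorem is proved in Section
\ref{sec:main}, and examples are given in Section \ref{sec:examples}.

\section{QDMs and Differential Algebraicity}
\label{sec:QDM}

\subsection{The big QDM}
Let $Y$ be a smooth projective variety over $\C$. We work with
$H_Y:=H^{\rm even}(Y,\C)$, without assuming that the odd cohomology
vanishes. We write $|\phi|$ for half the degree of a homogeneous class.
Choose a homogeneous basis $\phi_0=1,\phi_1,\dots,\phi_N$ such that
$\phi_1,\dots,\phi_r$ is a basis of $H^2(Y)$. Let $\Lambda$ be the
semigroup of effective classes in $H_2(Y,\Z)$ modulo torsion.
For $m\ge 3$ put
\[
C_{i_1\dots i_m}=\sum_{d\in\Lambda}\sum_{l\ge0}\frac{Q^d}{l!}
\corr{\phi_{i_1},\dots,\phi_{i_m},t,\dots,t}^Y_{0,m+l,d},
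\qquad t=t^0\phi_0+\sum_{i>r}t^i\phi_i .
\]
By the dimension axiom these series lie in the integral domain
\[
\mR_Y=\C[t^0,t^{r+1},\dots,t^N][\![\Lambda]\!].
\]
Define derivations of $\mR_Y$ by $\partial_iQ^d=(\phi_i\cdot d)Q^d$ for
$1\le i\le r$, and $\partial_i=\partial/\partial t^i$ otherwise.
The divisor equation gives
$\partial_jC_{i_1\dots i_m}=C_{ji_1\dots i_m}$ for all $j$.

The quantum product is defined by $(\phi_i*\phi_j,\phi_k)=C_{ijk}$.
Let $U$ be quantum multiplication by the Euler vector field
$c_1(Y)+t^0\phi_0+\sum_{i>r}(1-|\phi_i|)t^i\phi_i$, and put
$\mu(\phi)=(|\phi|-\frac12\dim Y)\phi$. The big QDM is given by the
commuting operators
\[
\partial_i+\hbar^{-1}\phi_i*,\qquad
\hbar\partial_\hbar-\hbar^{-1}U+\mu .
\]
Their commutativity implies
\begin{equation}
\label{eq:dU}
\partial_iU=\phi_i*+[\phi_i*,\mu].
\end{equation}

For $\tau=\sum_{i=0}^N\tau^i\phi_i$, define
$M_Y(\tau,\hbar)\in\End(H_Y)[\hbar^{-1}][\![Q,\tau]\!]$ by
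\begin{equation}
\label{eq:fundsol}
(M_Y\alpha,\beta)=(\alpha,\beta)+\sum_{(d,l)\ne(0,0)}\frac{Q^d}{l!}
\corr{\alpha,\tau,\dots,\tau,\frac{\beta}{\hbar-\psi}}^Y_{0,l+2,d}.
\end{equation}
This is the inverse of the fundamental solution $L$ of
\cite{iritani-genmir}, and $M_Y1$ is the $J$-function.
The operator $M_Y(\tau,\hbar)^{-1}$ is adjoint to $M_Y(\tau,-\hbar)$,
and we have (see \cite[\S2.2]{iritani-koto})
\begin{align}
\label{eq:M_tau}
\hbar\,\partial M_Y/\partial\tau^i&=M_Y\circ(\phi_i*_\tau),\\
\label{eq:M_hbar}
(\hbar\partial_\hbar-\hbar^{-1}c_1(Y)+\mu)\circ M_Y
&=M_Y\circ(\hbar\partial_\hbar-\hbar^{-1}U+\mu).
\end{align}

\subsection{Differential algebraicity}
Let $\mA_Y\subset\mR_Y$ be the $\C$-subalgebra generated by all the
$Q^d$, $t^i$ and $C_{i_1\dots i_m}$. It is preserved by each
$\partial_i$.

\begin{definition}
\label{def:DA}
The variety $Y$ is \emph{differentially algebraic} if $\mA_Y$ has finite
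transcendence degree over $\C$.
More generally, let $V\subset H_Y$ be a graded subspace containing an
ample class $h$. We say that $Y$ is
\emph{differentially algebraic along $V$} if the series
\[
\ccorr{\gamma_1,\dots,\gamma_m}^Y=\sum_{d,l}\frac{q^{h\cdot d}}{l!}
\corr{\gamma_1,\dots,\gamma_m,\tau,\dots,\tau}^Y_{0,m+l,d}
\in\C[\![q,\tau]\!],
\]
with $\tau\in V$, $\gamma_i\in V$ and $m\ge3$, generate a field of
finite transcendence degree over $\C$.
\end{definition}

Each power of $q$ carries finitely many classes $d$, and distinct
exponentials $e^{\tau\cdot d}$ are linearly independent over the
polynomials. Hence the algebraic relations among these series do not
depend on $h$. For $V=H_Y$ they are the relations among the
$C_{i_1\dots i_m}$, so the two notions agree in this case.

If the transcendence degree is $e$, then for each of these series $F$
and each constant vector field $\partial$ on $V$, there is a non-zero
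polynomial $P$ over $\C$ with
\[
P(F,\partial F,\dots,\partial^eF)=0 .
\]
For a Calabi--Yau threefold with $b_2=1$, this gives an ordinary
differential equation for the Yukawa coupling with respect to $q\,d/dq$.

The following criterion is essentially known; see Dubrovin
\cite{dubrovin} and David--Hertling \cite{david-hertling}.

\begin{proposition}
\label{prop:cyclic}
If the ring $H_Y$ is generated by $c_1(Y)$, or if the big quantum
cohomology of $Y$ is generically semisimple, then $Y$ is differentially
algebraic.
\end{proposition}

\begin{proof}
We first check that the vectors $U^k1$ span $H_Y$ over the fraction
field of $\mR_Y$. In the first case this holds at $Q=t=0$.
In the second case, pass to the algebraic closure. Let $\chi_a$ be the
characters of the quantum cohomology and $\Pi_a$ the corresponding
projectors. By \eqref{eq:dU}, the eigenvalue $u_a=\tr(\Pi_aU)$ satisfies
$\partial_iu_a=\tr(\Pi_a\partial_iU)=\chi_a(\phi_i)$.
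So the $u_a$ are distinct, and $1$ is a cyclic vector.

Now $\phi_i*U^k1=U^k\phi_i$ expresses $\phi_i*$ rationally in the
entries of $U$. By \eqref{eq:dU}, the field generated by these entries
is preserved by the $\partial_i$. It therefore contains every
$C_{i_1\dots i_m}$.
\end{proof}

\section{Finiteness of Gauge Transformations}
\label{sec:gauge}

Throughout the paper we write $\hbar'=\hbar/(1-\hbar)$, so that
$1/\hbar'=1/\hbar-1$.

\begin{lemma}
\label{lem:finite}
Let $L\subset K$ be fields of characteristic zero and $A(\hbar)$ an
$N\times N$ matrix over $L(\!(\hbar)\!)$. Suppose that
$x\in K(\!(\hbar)\!)^N$ satisfies one of the equations
\[
\partial_\hbar x(\hbar)=A(\hbar)x(\hbar),\qquad
x(\hbar)=A(\hbar)x(\hbar').
\]
Then the coefficients of the entries of $x$ span an $L$-vector space of
dimension at most $N$.
\end{lemma}

\begin{proof}
Apply an $L$-linear map $\ell\colon K\to L$ to the coefficients of $x$.
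Each coefficient of the equation is a finite $L$-linear relation, so
$\ell(x)\in L(\!(\hbar)\!)^N$ is again a solution. It is zero only when
$\ell$ vanishes on the span in question. Thus it suffices to see that
the solutions in $L(\!(\hbar)\!)^N$ form an $L$-vector space of
dimension at most $N$.

Take a maximal set $x_1,\dots,x_k$ of solutions that are linearly
independent over $L(\!(\hbar)\!)$. Then $k\le N$, and every solution has
the form $\sum g_ix_i$. The equation gives $\partial_\hbar g_i=0$ in the
first case and $g_i(\hbar')=g_i(\hbar)$ in the second. Since
$(\hbar')^a-\hbar^a=a\hbar^{a+1}+\cdots$, both conditions force
$g_i\in L$.
\end{proof}

Let $K\supset\C$ be a field with $\C$-linear derivations
$\delta_0,\dots,\delta_m$. By a \emph{$K$-valued point} $\sigma$ for $Y$
we mean a $\C$-algebra homomorphism $\sigma^*\colon\mA_Y\to K$, together
with vectors
$\delta_l\sigma=\sum_i(\delta_l\sigma)^i\phi_i\in H_Y\otimes K$, such
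that
\begin{equation}
\label{eq:chain}
\delta_l(\sigma^*F)=\sum_i(\delta_l\sigma)^i\,\sigma^*(\partial_iF),
\qquad F\in\mA_Y .
\end{equation}
In our applications $\sigma$ is an $H_Y$-valued power series, and
$\sigma^*$ is the substitution $t^i\mapsto\sigma^i$,
$Q^d\mapsto m_d\,e^{\sigma\cdot d}$. Here $m_d$ is a monomial killed by
the $\delta_l$, and $\sigma\cdot d$ involves only the $H^2$-component of
$\sigma$.

Let $\sigma=(\sigma_1,\dots,\sigma_k)$ be $K$-valued points for
$Y_1,\dots,Y_k$. They define a product $*_\sigma$ on
$\bigoplus_jH_{Y_j}\otimes K$. We write $\C(\sigma)\subset K$ for the
field generated by the rings $\sigma_j^*\mA_{Y_j}$.
A homomorphism cannot increase transcendence degree. Hence $\C(\sigma)$
has finite transcendence degree when all the $Y_j$ are differentially
algebraic.

\begin{lemma}
\label{lem:transfer}
Let $H$ be a complex vector space with basis $\phi_0,\dots,\phi_m$.
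Let $*$ be a $K$-algebra structure on $H\otimes K$ with unit $1\in H$.
Suppose that
$R=\sum_{a\ge0}R^{(a)}\hbar^a\in
\Hom(H,\bigoplus_jH_{Y_j})\otimes K[\![\hbar]\!]$
is invertible and satisfies
\begin{equation}
\label{eq:gauge}
\hbar\,\delta_lR+(\delta_l\sigma*_\sigma)\circ R=R\circ(\phi_l*),
\qquad 0\le l\le m.
\end{equation}
Let $L$ be the field generated by $\C(\sigma)$ and the entries of all
the $R^{(a)}$. Then $L$ is preserved by the $\delta_l$ and contains the
structure constants of $*$.
\end{lemma}

\begin{proof}
Put $e=R^{(0)}1$. Setting $\hbar=0$ in \eqref{eq:gauge} and applying
both sides to $1$, we get
$\delta_l\sigma*_\sigma e=R^{(0)}\phi_l$.
The right-hand sides form a basis, so $e$ is invertible for $*_\sigma$.
Thus $\delta_l\sigma=(R^{(0)}\phi_l)*_\sigma e^{-1}$ has components in
$L$. It follows that
$\phi_l*=(R^{(0)})^{-1}(\delta_l\sigma*_\sigma)R^{(0)}$ has entries in
$L$. Equations \eqref{eq:chain} and \eqref{eq:gauge} now show that
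$\delta_l$ maps the generators of $L$ into $L$.
\end{proof}

\section{Projective Bundles, Blow-ups and Zero Loci}
\label{sec:closure}

\subsection{Projective bundles and blow-ups}
Consider one of the following situations, with $k\ge2$.
\begin{itemize}
\item[(a)] $\tY$ is the projectivization of a rank $k$ vector bundle on
$Y$. We put $Y_1=\dots=Y_k=Y$.
\item[(b)] $\tY$ is the blow-up of $Y$ along a smooth subvariety $Z$ of
codimension $k$. We put $Y_1=Y$ and $Y_2=\dots=Y_k=Z$.
\end{itemize}
Let $Q$ be the Novikov variable of $Y$, let $\frq$ be that of a line
contracted by $\tY\to Y$, and let $\tau\in H_{\tY}$.
For a suitable integer $e>0$, the Novikov rings of $\tY$ and of the
$Y_j$ map to $\mK=\C(\!(\frq^{-1/e})\!)[\![Q,\tau]\!]$.
A curve class with image $d$ in $H_2(Y)$ goes to $Q^d$ times a power of
$\frq$. For $\tY$ this map is injective.

\begin{theorem}[{\cite[Theorem 1.7]{iritani-koto},
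\cite[Theorem 1.1]{iritani-blowup}}]
\label{thm:decomp}
There are a formal invertible change of variables
$\tau\mapsto(\sigma_1(\tau),\dots,\sigma_k(\tau))\in\bigoplus_jH_{Y_j}$,
with components in $\mK$, and an isomorphism
\[
R\colon QDM(\tY)\longrightarrow\bigoplus_{j=1}^k\sigma_j^*QDM(Y_j)
\]
over $\mK[\![\hbar]\!]$. The map $R$ commutes with the connections, both
in the $\tau$-directions and in the $\hbar$-direction.
\end{theorem}

The cited theorems include odd cohomology. We have set the odd
co-ordinates to zero and taken the even part.

\begin{theorem}
\label{thm:closure}
If all the $Y_j$ are differentially algebraic, then so is $\tY$.
If $\tY$ is differentially algebraic, then so is $Y$.
\end{theorem}

\begin{proof}
Let $K$ be the fraction field of $\mK$, with
$\delta_l=\partial/\partial\tau^l$. The ring $\mA_{\tY}$ embeds in $K$,
compatibly with the derivations. The matrix $R$ satisfies
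\eqref{eq:gauge} and
\[
\hbar\partial_\hbar R=(\hbar^{-1}U_\sigma-\mu_\sigma)R
-R(\hbar^{-1}U_{\tY}-\mu_{\tY}),
\]
where $U_\sigma=\bigoplus_j\sigma_j^*U_{Y_j}$ and
$\mu_\sigma=\bigoplus_j\mu_{Y_j}$. Apply Lemma \ref{lem:finite} over the
field generated by the entries of $U_\sigma$ and $U_{\tY}$. It shows
that all the coefficients of $R$ lie in a finitely generated extension
of $\C$. The first assertion now follows from Lemma \ref{lem:transfer}.

Suppose that $\tY$ is differentially algebraic. Then the field $L'$
generated by $\mA_{\tY}$ and the coefficients of $R$ has finite
transcendence degree. The operators
$\delta_l\sigma*_\sigma=R^{(0)}(\phi_l*)(R^{(0)})^{-1}$ have entries in
$L'$, so $L'$ is preserved by the $\delta_l$, by \eqref{eq:gauge}.
Applying these operators to the unit, we see that the vectors
$\delta_l\sigma$ are defined over $L'$. They form a basis, because the
change of variables is invertible. Hence $L'$ contains the structure
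constants of $*_\sigma$. By \eqref{eq:chain} and induction on $m$, it
contains every $\sigma_1^*C_{i_1\dots i_m}$.

It remains to see that $\sigma_1^*$ is injective. Let
$F=\sum_dF_d(t)Q^d$ be non-zero, and choose $d$ of minimal degree with
$F_d\ne0$. The coefficient of $Q^d$ in $\sigma_1^*F$ is a unit times
$F_d(\sigma_1|_{Q=0})$. This is non-zero, since
$\tau\mapsto\sigma_1|_{Q=0}$ is a formal submersion.
\end{proof}

\begin{corollary}
\label{cor:birational}
Every smooth projective variety of dimension at most two is
differentially algebraic. In dimension at most four, differential
algebraicity is a birational invariant. In particular it holds for
rational varieties of dimension at most four, for threefolds birational
to the product of a surface and $\Proj^1$, and for threefolds birational
to a smooth Fano threefold of Picard number one.
\end{corollary}

\begin{proof}
Proposition \ref{prop:cyclic} covers projective spaces and Fano
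threefolds of Picard number one. A curve of positive genus contains no
rational curve. For a surface with nef canonical class, the invariants
of non-zero degree vanish by the dimension axiom. Every other surface is
an iterated blow-up of such a surface, of $\Proj^2$ or of a
$\Proj^1$-bundle over a curve. Thus Theorem \ref{thm:closure} gives the
first claim. By weak factorization \cite{akmw}, birational smooth
projective varieties of dimension at most four are joined by blow-ups
and blow-downs with smooth centers of dimension at most two. This gives
the remaining claims.
\end{proof}

\subsection{Zero loci}
We will use the following standard fact twice. Let $\pi\colon Y\to B$ be
a projective morphism of smooth varieties, and let $X$ be the fiber over
a regular value $b$. The moduli space $Y_{0,m,d}$ of genus zero stable
maps with $\pi_*d=0$ maps to $B$, and
\begin{equation}
\label{eq:gysin}
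b^![Y_{0,m,d}]^{\rm vir}=\sum_{d'\mapsto d}[X_{0,m,d'}]^{\rm vir}.
\end{equation}
Indeed, the normal bundle of $X$ is trivial and $H^1(\mO)$ vanishes on a
curve of genus zero. So the relative and absolute obstruction theories
give the same virtual class near $b$.

\begin{theorem}
\label{thm:zerolocus}
Let $Y$ be differentially algebraic, and let $X\subset Y$ be the zero
locus of a transverse section of a globally generated vector bundle
$\mV$. Then $X$ is differentially algebraic along the image of
$H_Y\to H_X$.
\end{theorem}

\begin{proof}
Let $\Proj$ be the space of lines in $H^0(Y,\mV)$ and put
\[
\tY=\{(y,[s])\in Y\times\Proj\mid s(y)=0\}.
\]
This is the projectivization of the kernel of
$H^0(Y,\mV)\otimes\mO_Y\to\mV$, so it is differentially algebraic by
Theorem \ref{thm:closure}. By transversality, $X$ is the fiber of
$\pi\colon\tY\to\Proj$ over a regular value.

If a sum of effective classes is contracted by $\pi$, then so is each
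summand. Hence, for an ample class $h$ on $\tY$, there is a ring
homomorphism $\mA_{\tY}\to\C[\![q,\tau]\!]$ with $t^i\mapsto\tau^i$ and
\[
Q^d\longmapsto
\begin{cases}
q^{h\cdot d}e^{\tau\cdot d}&\text{if }\pi_*d=0,\\
0&\text{otherwise}.
\end{cases}
\]
By \eqref{eq:gysin}, it sends the series with insertions
$[X]\cup\gamma_1,\gamma_2,\dots,\gamma_m$ to
$\ccorr{\gamma_1|_X,\dots,\gamma_m|_X}^X$, evaluated at $\tau|_X$.
The image of the homomorphism has finite transcendence degree.
\end{proof}

\section{The Equivariant Model of a Degeneration}
\label{sec:model}

\subsection{Construction}
Let $\mX\to B$ be a flat projective morphism to a smooth curve, with
connected fibers of dimension $n$, and fix a point $0\in B$.

\begin{condition}
\label{cond:degeneration}
The total space $\mX$ is smooth, and $K_\mX$ is numerically trivial on
every fiber. Each irreducible component of the fiber over $0$, with its
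reduced structure, is smooth.
\end{condition}

After shrinking $B$, we may assume that it is affine and that there is
an \'etale function $f\colon B\to\A^1$ vanishing only at $0$. Write
\[
\operatorname{div}_\mX(f)=X_1+\dots+X_k,\qquad f=s_1\cdots s_k .
\]
Here each component is repeated according to its multiplicity, and $s_j$
is the canonical section of $\mO(X_j)$. Let $\tB\subset B\times\A^2$ be
the smooth affine surface $uv=f$. The group $T=\C^*$ acts on $\tB$,
scaling $(u,v)$ with weights $(1,-1)$. There is a single fixed point,
which we again call $0$.

Let $W$ be the blow-up of $\mX\times_B\tB$ in the product of the ideals
$(u,s_1\cdots s_j)$, $1\le j<k$. The projection $\pi\colon W\to\tB$ is
projective and $T$-equivariant. Its fibers over $\{uv\ne0\}$ are fibers
of $\mX\to B$.

\begin{lemma}
\label{lem:W}
The variety $W$ is smooth, and $K_W$ is the pull-back of $K_\mX$.
The fixed locus $W^T$ is the disjoint union $X_1\sqcup\dots\sqcup X_k$.
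The normal bundle of $X_j$ is a sum $N_j^+\oplus N_j^-$ of line bundles
of weights $1$ and $-1$.
\end{lemma}

\begin{proof}
Let $r_j=u/(s_1\cdots s_j)$, a rational section of
$\mO(-X_1-\dots-X_j)$. At each point of $W$, either $r_j$ or $r_j^{-1}$
is regular. Since $r_0=u$ and $r_k^{-1}=v$ are regular, $W$ is covered
by the open sets $W_j$, $1\le j\le k$, on which $a=r_{j-1}$ and
$b=r_j^{-1}$ are regular. On $W_j$ we have $r_i=a\,s_{i+1}\cdots s_{j-1}$
for $i<j$, and $r_i^{-1}=b\,s_{j+1}\cdots s_i$ for $i\ge j$.
Thus $(a,b)$ identifies $W_j$ with the hypersurface
\[
ab=s_j
\]
in the total space of a rank two bundle on $\mX$. This hypersurface is
smooth because $X_j$ is smooth. The relative form $du/u=da/a$ generates
the dualizing sheaf of $W_j$ over $\mX$, which gives the statement on
$K_W$. Finally, $T$ scales $(a,b)$ with weights $(1,-1)$. The fixed
locus in $W_j$ is $\{a=b=0\}\cong X_j$, and it meets no other chart.
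\end{proof}

Put $x_j^\pm=c_1(N_j^\pm)$. A numerically trivial divisor class on $X_j$
vanishes in $H^2(X_j,\C)$, so Lemma \ref{lem:W} gives
\begin{equation}
\label{eq:adjunction}
x_j^++x_j^-=-c_1(X_j).
\end{equation}

\subsection{The equivariant QDM}
Fix a $T$-linearized $\pi$-ample line bundle $p$ on $W$. We take it to
be the tautological bundle of the blow-up, tensored with a high power of
a relatively ample bundle on $\mX$. A curve of $p$-degree $d$ is counted
with weight $q^d$. Since $\tB$ is affine, every stable map to $W$ lies
in a fiber of $\pi$, and the moduli space $W_{0,m,d}$ is proper over
$\tB$. Its $T$-fixed locus lies over $0$ and is compact.
Equivariant invariants are therefore defined by virtual localization
\cite{graber-pandharipande}. They take values in $\C[\lambda^{\pm1}]$,
where $\lambda$ is the equivariant parameter. By Lemma \ref{lem:W}, the
virtual dimension of $W_{0,m,d}$ is $n-1+m$ for all $d$.

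Restriction to $W^T$ identifies the localized even equivariant
cohomology of $W$ with $H\otimes\C[\lambda^{\pm1}]$, where
\[
H=\bigoplus_{j=1}^kH_{X_j}.
\]
Let $\nu\in\End(H)$ be given by $\nu(\phi)=|\phi|\phi$, and let
$\tau=\sum\tau^l\phi_l$ in a homogeneous basis of $H$.
Formula \eqref{eq:fundsol}, with the homogeneous insertion
$\lambda^{1-\nu}\tau$ in place of $\tau$, defines a matrix
$M(\lambda,\hbar)$. It is a power series in $(q,\tau)$ whose
coefficients are rational in $(\lambda,\hbar)$. We put
$M(\hbar)=M(1,\hbar)$. Since the virtual dimension does not depend on
$d$, we have
\begin{equation}
\label{eq:homogeneity}
M(\lambda,\hbar)=\lambda^{-\nu}M(\hbar/\lambda)\lambda^{\nu}.
\end{equation}
From now on, the quantum product $*$ on $H[\![q,\tau]\!]$ and the series
$\ccorr{\cdots}^W$ are taken at $\lambda=1$. The matrix $M(\hbar)$
satisfies \eqref{eq:M_tau}, and its inverse is adjoint to $M(-\hbar)$.

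Let $\mX_\epsilon$ be the preimage in $\mX$ of a small disc
$\{|f|<\epsilon\}$ around $0$. Let $X\subset\mX_\epsilon$ be a smooth
fiber with $f\ne0$, and put $h=c_1(p)|_X$. For
$\gamma\in H^{\rm even}(\mX_\epsilon)$ we write
$\bar\gamma=(\gamma|_{X_j})_j\in H$.

\begin{lemma}
\label{lem:comparison}
Let $\gamma_1,\dots,\gamma_m\in H^{\rm even}(\mX_\epsilon)$ be
homogeneous, with $m\ge3$ and $\sum_i|\gamma_i|=n-3+m$. Then
\[
\sum_{h\cdot d'=d}\corr{\gamma_1|_X,\dots,\gamma_m|_X}^X_{0,m,d'}
=-\lambda^2\corr{\bar\gamma_1,\dots,\bar\gamma_m}^W_{0,m,d}.
\]
\end{lemma}

\begin{proof}
The preimage $\tB_\epsilon\cong\{|uv|<\epsilon\}$ of the disc is a
connected $T$-invariant open subset of $\tB$. The $\gamma_i$ pull back
to equivariant classes on $\pi^{-1}(\tB_\epsilon)$. Cap their evaluation
classes with the virtual class, and push forward along the proper map to
$\tB_\epsilon$. By Poincar\'e duality we obtain a class
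$\xi\in H^*_T(\tB_\epsilon)$. Our assumption says that $\xi$ has degree
zero, so it is a constant. Restricting to a point with fiber $X$ and
using \eqref{eq:gysin}, we find that $\xi$ is the left-hand side.
The tangent weights of $\tB$ at $0$ are $\pm\lambda$, so the invariant
of $W$ equals $\xi/(-\lambda^2)$.
\end{proof}

\subsection{Localization at the components}
Put $\rho_j^\pm=\pm\lambda+x_j^\pm$. Define the formal series
\[
G_j(\lambda,\hbar)=\prod_{\pm}(\pm\rho_j^\pm)^{1/2}\exp\Biggl(
\frac{\rho_j^\pm\log(\pm\rho_j^\pm)-\rho_j^\pm}{\hbar}
+\sum_{a\ge1}\frac{B_{2a}}{2a(2a-1)}
\Bigl(\frac{\hbar}{\rho_j^\pm}\Bigr)^{2a-1}\Biggr),
\]
where the $B_{2a}$ are the Bernoulli numbers, and put
$\Delta_j(\hbar)=G_j(1,\hbar)$. At $\lambda=1$ the coefficient of
$\hbar^{-1}$ in the total exponent is nilpotent. So $\Delta_j$ is an
invertible element of $H_{X_j}(\!(\hbar)\!)$. The two factors of $G_j$
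are Stirling series, and the functional equation of the $\Gamma$-function
gives
\begin{equation}
\label{eq:gamma}
\frac{G_j(\lambda,\hbar)}{G_j(\lambda-\hbar,\hbar)}
=-\frac{\rho_j^+}{\rho_j^-+\hbar}.
\end{equation}

In the next statement, the coefficients of $M(\hbar)$ are expanded in
Laurent series at $\hbar=0$. The Novikov variable of $X_j$ is
specialized by $Q^d\mapsto(-1)^{x_j^-\cdot d}q^{p\cdot d}$.

\begin{proposition}
\label{prop:localization}
There exist $\sigma_j\in H_{X_j}[\![q,\tau]\!]$ and
$R_j\in\Hom(H,H_{X_j})[\![\hbar,q,\tau]\!]$ such that the
$H_{X_j}$-component of $M(\hbar)$ is
\begin{equation}
\label{eq:factorization}
M(\hbar)|_{X_j}=\Delta_j(\hbar)\,M_{X_j}(\sigma_j,\hbar)\,R_j(\hbar).
\end{equation}
The matrix $R=(R_j)_j$ is invertible and satisfies \eqref{eq:gauge} with
$\delta_l=\partial/\partial\tau^l$.
\end{proposition}

\begin{proof}
We normalize the sign of $\hbar$ so that a Givental cone contains
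$\hbar$ times the $J$-function. We use two known facts.

First, the Laurent expansion at $\hbar=0$ of $\hbar(M1)|_{X_j}$ lies on
the Givental cone of $X_j$ twisted by its normal bundle and the inverse
equivariant Euler class
(\cite{givental-equivariant,brown,fan-lee}; see also
\cite[\S4]{iritani-blowup}). This is a regrouping of the localization
formula. One cuts a fixed stable map along the maximal connected
subcurve that contains the last marked point and maps to $X_j$, and
treats the sum over the remaining tails as a descendant insertion.
Only the fixed loci enter, so the argument applies to $W$.

Second, the twisted cone is $\Delta_j$ times the untwisted cone
\cite{coates-givental}. Our choice of logarithm for the weight
$-\lambda$ accounts, by the divisor equation, for the sign in the
Novikov variable. All terms are homogeneous, which allows us to put
$\lambda=1$.

The columns $M\phi_l=\hbar\,\partial(M1)/\partial\tau^l$ are tangent
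vectors to the cone at one point. Every tangent space of the untwisted
cone is spanned, over the power series in $\hbar$, by the columns of
$M_{X_j}(\sigma_j,\hbar)$ for some $\sigma_j$ \cite{coates-givental}.
This gives \eqref{eq:factorization}. At $q=\tau=0$ we have $M=1$ and
$M_{X_j}(\sigma_j,\hbar)=e^{\sigma_j/\hbar}$. There $R$ is the cup
product with an invertible element of $H[\![\hbar]\!]$, so $R$ is
invertible. Differentiating \eqref{eq:factorization} and using
\eqref{eq:M_tau} gives \eqref{eq:gauge}.
\end{proof}

\subsection{The shift operator as a rational difference equation}
Let $E=(W\times(\C^2\setminus0))/\C^*$ be the $W$-bundle over $\Proj^1$
associated with the $T$-action, as in \cite[\S3.2]{iritani-shift}.
It carries an action of $T\times\C^*$ with parameters $(\lambda,\hbar)$.
On the fibers over $0$ and $\infty$, this group acts through $T$ with
parameters $\lambda$ and $\lambda+\hbar$ respectively.
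The bundle $p$ induces a line bundle $\hat p$ on $E$.
Let $m_j$ be its degree on the section defined by a point of $X_j$, and
put
\[
D(\lambda,\hbar)=\bigoplus_jq^{m_j}\frac{\rho_j^+}{\rho_j^-+\hbar}.
\]
We define a matrix $S(\hbar)$, with entries in
$\C(\hbar)[\![q,\tau]\!][q^{-1}]$, by
\begin{equation}
\label{eq:defS}
M(\hbar)\,S(\hbar)=D(1,\hbar)\,(1-\hbar)^{-\nu}M(\hbar').
\end{equation}

\begin{proposition}
\label{prop:rational}
The matrix $(1-\hbar)^{3n+2}S(\hbar)$ is a polynomial in $\hbar$ of
degree at most $4n+3$, with coefficients in
$\End(H)[\![q,\tau]\!][q^{-1}]$.
\end{proposition}

\begin{proof}
We treat the coefficient of each monomial in $(q,\tau)$ separately.

\noindent
{\bf Location of the poles:}
Let $\widetilde\bS$ be the matrix of invariants of $E$ in section
classes $\hat d$, as in \cite[Definition 3.9]{iritani-shift}.
It has one insertion on each of the fibers over $0$ and $\infty$, and
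any number of insertions of the lift of $\lambda^{1-\nu}\tau$ to $E$.
We weight the class $\hat d$ by $q^{\hat p\cdot\hat d}$.
Let $\bS$ be obtained from $\widetilde\bS$ by substituting
$\lambda-\hbar$ for $\lambda$. The intertwining formula
\cite[Theorem 3.14]{iritani-shift} reads
\begin{equation}
\label{eq:intertwine}
M(\lambda,\hbar)\,\bS=D(\lambda,\hbar)\,M(\lambda-\hbar,\hbar).
\end{equation}
Its proof is a virtual localization computation on $E$. It needs only
the compactness of the fixed loci and allows localized insertions, so it
applies here. In \cite{iritani-shift} the weights on global functions
are assumed to have one sign, and this makes $\bS$ free of poles. That
assumption fails for $W$, so we determine the poles directly.

The space $E$ is projective over the $\tB$-bundle on $\Proj^1$
constructed in the same way. A section of the latter consists of a
constant map to the affine curve $B$, together with
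$u\in H^0(\mO(-1))=0$ and $v\in H^0(\mO(1))$, subject to $uv=f$.
The scheme of sections is therefore $H^0(\mO(1))\cong\C^2$, with weights
$-\lambda$ and $-\lambda-\hbar$. Since $\tB$ is affine, each moduli space
of stable maps to $E$ in a section class maps to this $\C^2$, and the
map is proper. Hence the integral of a non-localized class over such a
moduli space is a polynomial divided by $\lambda(\lambda+\hbar)$.

Every $\phi_l$ becomes a non-localized class on $W$ after multiplication
by a power of $\lambda$. The lift $\hat\lambda$ of $\lambda$ to $E$
satisfies $(\hat\lambda-\lambda)(\hat\lambda-\lambda-\hbar)=0$, so
\[
\hat\lambda^{-1}=\frac{2\lambda+\hbar-\hat\lambda}{\lambda(\lambda+\hbar)}.
\]
Thus the insertions contribute only powers of $\lambda$ and
$\lambda+\hbar$ to the denominators. The same is true of the inverse of
the pairing on the fiber over $\infty$. Consequently $\bS$ has poles
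only along $\lambda=\hbar$ and $\lambda=0$. By \eqref{eq:homogeneity}
and \eqref{eq:intertwine}, we have
$S=\bS|_{\lambda=1}(1-\hbar)^{-\nu}$. So the coefficients of $S$ have
poles only at $\hbar=1$ and $\hbar=\infty$.

\noindent
{\bf Order of the poles:}
By \eqref{eq:fundsol}, the coefficients of $M(\hbar)$ are regular at
$\hbar=\infty$. We claim that their poles at $\hbar\ne0$ have order at
most $n+1$. Consider a component of the fixed locus of the moduli space.
If the last marked point lies on a component of the curve mapped into
$W^T$, then $\psi$ has weight zero. Such a fixed locus contributes a
pole only at $\hbar=0$. Otherwise the marked point is a totally ramified
point of a cover of an orbit closure, of some degree $a$. Near this
point the orbit closure is a fiber of $N_j^+$ or $N_j^-$. The $a$-jet of
the map then identifies the $a$-th power of the tangent line with
$\operatorname{ev}^*N_j^\pm$. Hence
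$a\psi=-\operatorname{ev}^*\rho_j^\pm$, and the claim follows from
$(x_j^\pm)^{n+1}=0$. The same bounds hold for $M(\hbar)^{-1}$, which is
adjoint to $M(-\hbar)$.

Now use \eqref{eq:defS}. The points $\hbar=1$ and $\hbar=\infty$
correspond to $\hbar'=\infty$ and $\hbar'=-1$. The factor
$D(1,\hbar)(1-\hbar)^{-\nu}$ is regular at $\infty$ and has a pole of
order at most $2n+1$ at $1$. So $S$ has a pole of order at most $3n+2$
at $\hbar=1$, and of order at most $n+1$ at $\hbar=\infty$. These bounds
do not depend on the monomial in $(q,\tau)$.
\end{proof}

\section{The Proof of Differential Algebraicity for Degenerations}
\label{sec:main}

\subsection{Main theorem}

\begin{theorem}[Main theorem]
\label{thm:main}
Let $\mX\to B$ satisfy Condition \ref{cond:degeneration}, and assume
that every irreducible component of the fiber over $0$ is differentially
algebraic. Let $X$ be a nearby smooth fiber, and let $V\subset H_X$ be
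the subspace invariant under the monodromy around $0$.
Then $X$ is differentially algebraic along $V$.
\end{theorem}

\begin{corollary}
\label{cor:main}
Let $\mX\to B$ satisfy Condition \ref{cond:degeneration}.
\begin{itemize}
\item[(1)] If $n\le4$ and the components of the fiber over $0$ are
rational, then $X$ is differentially algebraic along $V$.
\item[(2)] Suppose that $n=3$, that $H^2(X,\mO_X)=0$, and that the fiber
over $0$ is reduced with normal crossings. Suppose that each component
is birational to the product of a surface and $\Proj^1$, or to a smooth
Fano threefold of Picard number one. Then $X$ is differentially
algebraic. In other words, the Yukawa couplings of $X$ in all K\"ahler
parameters, together with all their derivatives, generate a field of
finite transcendence degree.
\end{itemize}
\end{corollary}

\begin{proof}
The components are differentially algebraic by Corollary
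\ref{cor:birational}. In case (2) the monodromy is unipotent.
It has finite order on $H^2(X)$, since it preserves the lattice and the
Hodge--Riemann form, which is definite on primitive $(1,1)$-classes.
It is therefore trivial on $H^2(X)$, and on $H^4(X)$ by duality.
Thus $V=H_X$.
\end{proof}

We prove Theorem \ref{thm:main} in the next three subsections.
Let $K$ be the fraction field of $\C[\![q,\tau]\!]$, with the
derivations $\delta_l=\partial/\partial\tau^l$. The series $\sigma_j$ of
Proposition \ref{prop:localization} are $K$-valued points for the $X_j$.

\subsection{The difference equation on a component}
Fix $j$. Write $c_1=c_1(X_j)$ and $\mu=\nu-\frac n2$ on $H_{X_j}$.
We first compute the effect of $\Delta_j$ on the difference operator.
If $\lambda$, $\hbar$ and $x_j^\pm$ are all multiplied by $s$, then
$G_j(\lambda,\hbar)$ is multiplied by $s^{1-c_1/\hbar}$, by
\eqref{eq:adjunction}. Apply this with $s=1-\hbar$ to the arguments $1$,
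$\hbar'$ and $x_j^\pm/(1-\hbar)$. We obtain
\[
G_j(1-\hbar,\hbar)=(1-\hbar)^{1-c_1/\hbar}\cdot
(1-\hbar)^{-\nu}\Delta_j(\hbar')(1-\hbar)^{\nu}.
\]
Together with \eqref{eq:gamma}, this gives, on $H_{X_j}$,
\begin{equation}
\label{eq:conjugate}
\Delta_j(\hbar)^{-1}D(1,\hbar)(1-\hbar)^{-\nu}\Delta_j(\hbar')
=-q^{m_j}(1-\hbar)^{-1-n/2}\,\Theta,
\end{equation}
where $\Theta=(1-\hbar)^{c_1/\hbar}(1-\hbar)^{-\mu}$. Define
\[
P_j(\hbar)=M_{X_j}(\sigma_j,\hbar)^{-1}\,\Theta\,M_{X_j}(\sigma_j,\hbar'),
\qquad
P=-(1-\hbar)^{-1-n/2}\bigoplus_jq^{m_j}P_j .
\]
Substituting \eqref{eq:factorization} into \eqref{eq:defS} and using
\eqref{eq:conjugate}, we find
\begin{equation}
\label{eq:difference}
R(\hbar)\,S(\hbar)=P(\hbar)\,R(\hbar').
\end{equation}
This identity holds over $\C(\!(\hbar)\!)[\![q,\tau]\!][q^{-1}]$.
By Propositions \ref{prop:localization} and \ref{prop:rational}, it shows
that the entries of $P$ and of the $P_j$ lie in $K[\![\hbar]\!]$.

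\begin{lemma}
\label{lem:odeP}
Put $w=1/\hbar$ and $U_j=\sigma_j^*U_{X_j}$. Then
\[
\partial_wP_j=-\Bigl(U_j-\frac\mu w\Bigr)P_j
+P_j\Bigl(U_j-\frac{\mu}{w-1}\Bigr).
\]
\end{lemma}

\begin{proof}
The substitution $\hbar\mapsto\hbar'$ is $w\mapsto w-1$, and
\eqref{eq:M_hbar} reads
\[
\Bigl(\partial_w+c_1-\frac\mu w\Bigr)\circ M_{X_j}
=M_{X_j}\circ\Bigl(\partial_w+U_j-\frac\mu w\Bigr).
\]
It is therefore enough to prove
\begin{equation}
\label{eq:odeTheta}
\partial_w\Theta=-\Bigl(c_1-\frac\mu w\Bigr)\Theta
+\Theta\Bigl(c_1-\frac{\mu}{w-1}\Bigr).
\end{equation}
Put $y=1-\hbar=(w-1)/w$, so that $\Theta=y^{wc_1}y^{-\mu}$.
From $[\mu,c_1]=c_1$ we get
$\mu\Theta=\Theta\mu+w(\log y)c_1\Theta$ and
$\Theta c_1=y^{-1}c_1\Theta$. Hence both sides of \eqref{eq:odeTheta}
equal
\[
\Bigl(\log y+\frac1{w-1}\Bigr)c_1\Theta-\frac{1}{w(w-1)}\,\Theta\mu .
\qedhere
\]
\end{proof}

\subsection{Finiteness for $W$}
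Let $L_0\subset K$ be the field generated by $\C(\sigma)$, by $q$, and
by the coefficients in $\hbar$ of the entries of $(1-\hbar)^{3n+2}S$.
There are finitely many such coefficients, by Proposition
\ref{prop:rational}. Since the $X_j$ are differentially algebraic, $L_0$
has finite transcendence degree over $\C$.

The entries of $U_j$ lie in $L_0$. By Lemma \ref{lem:odeP} and the first
case of Lemma \ref{lem:finite}, the coefficients of $P$ lie in a
finitely generated extension $L_1$ of $L_0$. The matrix $S$ is
invertible by \eqref{eq:defS}. So \eqref{eq:difference} can be written
as
\[
R(\hbar)=P(\hbar)\,R(\hbar')\,S(\hbar)^{-1},
\]
which is a linear difference equation over $L_1(\!(\hbar)\!)$ for the
entries of $R$. By the second case of Lemma \ref{lem:finite}, the
coefficients of $R$ lie in a finitely generated extension $L_2$ of
$L_1$.

Now apply Lemma \ref{lem:transfer}. It gives a subfield of $L_2$ which
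is preserved by the $\delta_l$ and contains the structure constants of
the quantum product of $W$. Hence the $\C$-algebra
$\mA\subset\C[\![q,\tau]\!]$ generated by all the series
$\ccorr{\alpha_1,\dots,\alpha_m}^W$, with $\alpha_i\in H$ and $m\ge3$,
has finite transcendence degree.

\subsection{From $W$ to $X$}
By the local invariant cycle theorem \cite[\S6.2]{bbd}, $V$ is the image
of $H^{\rm even}(\mX_\epsilon)\to H_X$. Choose a graded splitting, and
regard $V$ as a subspace of $H^{\rm even}(\mX_\epsilon)$.
Write $\tau\in V$ as $\tau_2+\tau'$, where $\tau_2$ is the component in
$H^2$. Let $\mA'\subset\C[\![q,\tau_2]\!]$ be the image of $\mA$ under
evaluation at $\bar\tau_2\in H$. It has finite transcendence degree.

Let $\gamma_1,\dots,\gamma_m\in V$ be homogeneous. Since $c_1(X)=0$, the
series $\ccorr{\gamma_1,\dots,\gamma_m}^X|_{\tau'=0}$ vanishes unless
$\sum|\gamma_i|=n-3+m$. This condition is unchanged by inserting further
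classes of $H^2$. When it holds, Lemma \ref{lem:comparison} gives
\[
\ccorr{\gamma_1,\dots,\gamma_m}^X\big|_{\tau'=0}
=-\ccorr{\bar\gamma_1,\dots,\bar\gamma_m}^W\big|_{\bar\tau_2}\in\mA'.
\]
By the dimension and string axioms, each
$\ccorr{\gamma_1,\dots,\gamma_m}^X$ is a polynomial in $\tau'$, and its
coefficients are series of the above form. All these series therefore
lie in $\mA'[\tau']$, which has finite transcendence degree.
This proves Theorem \ref{thm:main}.
\qed

\begin{remark*}
The condition on $K_\mX$ enters through \eqref{eq:homogeneity} and
\eqref{eq:adjunction}. Without it, the shift of $\lambda$ would also
rescale the Novikov variables, and \eqref{eq:intertwine} would not
reduce to a difference equation in $\hbar$ alone. The passage from $W$
to $X$ uses \eqref{eq:gysin}, which is special to genus zero.
\end{remark*}

\section{Examples}
\label{sec:examples}

\subsection{Anticanonical divisors}
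Let $Y$ be a smooth projective variety of dimension $n+1$.
Let $X\in|-K_Y|$ be smooth and connected. Let
$D_1+\dots+D_k\in|-K_Y|$ be such that $X+D_1+\dots+D_k$ is a reduced
simple normal crossing divisor. Blow up $X\cap D_1$, then the
intersection of the strict transforms of $X$ and $D_2$, and so on.
At each step the strict transforms of $X$ and of $\sum D_j$ remain
anticanonical, and after $k$ steps they are disjoint. They are then
fibers of a morphism $\mX\to\Proj^1$ which satisfies Condition
\ref{cond:degeneration}, and $X_j$ is birational to $D_j$.
Thus, if $n\le4$ and the $D_j$ are rational, $X$ is differentially
algebraic along the invariant classes. No information about the quantum
cohomology of $Y$ is needed.

For instance, let $X$ be a quintic threefold and let the $D_j$ be five
general hyperplanes. Then $X_j$ is $\Proj^3$ blown up successively along
$j-1$ curves of genus $6$, and
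\[
\dim H=4+6+8+10+12=40 .
\]
The matrix $(1-\hbar)^{11}S(\hbar)$ has size $40$ and degree at most
$15$ in $\hbar$. We recover the existence of a differential equation for
the Yukawa coupling of the quintic without using its hypergeometric
series.

\subsection{Smoothings of normal crossing varieties}
Let $X_0$ be a connected projective $d$-semistable simple normal
crossing threefold. Assume that its components are rational, that its
dualizing sheaf is trivial, and that $H^2(X_0,\mO)=0$.
By Kawamata--Namikawa \cite{kawamata-namikawa}, $X_0$ has a smoothing
over a disc, with smooth total space, to a Calabi--Yau threefold $X$.
See Lee \cite{lee-smoothing,lee-typeIII} for explicit uses of this
smoothing theorem with two and three components.

Since $H^2(X_0,\mO)=0$, an ample line bundle extends over the family.
The family is thus induced by a map from the disc to a Hilbert scheme.
Lift this map to a resolution of the Zariski closure of its image, and
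replace it by a map from a smooth algebraic curve with the same $1$-jet
at $0$. The new family has the same central fiber, and its total space
is smooth along that fiber. Its general fiber is deformation equivalent
to $X$. After shrinking the curve, Corollary \ref{cor:main} (2) applies.
Hence every such threefold $X$ is differentially algebraic, whatever the
dual complex of $X_0$.

\subsection{Toric ambient varieties}
A smooth projective toric variety has generically semisimple big quantum
cohomology \cite{iritani-convergence}, and its nef line bundles are
globally generated. Proposition \ref{prop:cyclic} and Theorem
\ref{thm:zerolocus} therefore apply to every complete intersection of
nef divisors in it, whatever the sign of the first Chern class.
The ambient quantum product, which the generalized mirror transformation
of \cite{iritani-genmir} computes order by order from possibly divergent
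series, satisfies algebraic differential equations. The same holds if
the sum of line bundles is replaced by any globally generated bundle.
It also holds if the toric variety is replaced by any variety obtained
from it by projective bundles and by blow-ups along smooth centers of
dimension at most two.

\end{document}
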